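\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Rem}{Rem}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{A mean index theorem for quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a scale-invariant Laplacian on a compact quantum graph, the constant
term of the heat trace is half the index of a first-order operator. This
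paper treats operators of any even order, which may change from edge to
edge, with variable complex coefficients and with any vertex conditions
for which the heat semigroup exists. These conditions are determined, and
the constant term is shown to be the mean of a one-parameter family of
Fredholm indexes. The formula holds if the leading coefficients are
H\"older continuous with exponent greater than $1/2$. In every even order it
fails for some coefficient with exponent $1/2$. For real coefficients, a
necessary and sufficient condition is found for the formula to hold in
logarithmic mean. A relative version requires only continuity of the
leading coefficients.
\end{abstract}

\section{Introduction}\label{sec:intro}

A compact \emph{quantum graph} consists of a metric graph $\Gamma$, with
$V$ vertices and $E$ edges of finite length, a differential expression on
each edge, and linear conditions that couple the edges at the vertices.
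These data define an operator $H$ in $L^2(\Gamma)$.

For the Kirchhoff Laplacian, Roth \cite{Roth} found that the constant term
of $\Tr e^{-tH}$ as $t\to0$ is $\frac12(V-E)$. Fulling, Kuchment and
Wilson \cite{FKW} explained this by an index theorem. If the vertex
conditions are self-adjoint and scale-invariant, then $-d^2/dx^2$ factors
as $A^*A$, and
\begin{equation}\label{fkw}
\text{constant term of }\Tr e^{-tH}=\tfrac12\ind A
\end{equation}
(see also \cite{KPS}). They also computed the index of a differential
operator of any order with a continuous leading coefficient, but did not
connect that index with a heat trace.

Later index theorems on graphs have concentrated on the Laplacian. Post
\cite{Post} admitted Robin conditions of one sign. Bolte and Endres
\cite{BE} obtained the trace formula for all self-adjoint conditions, and
Bolte, Egger and Steiner \cite{BES} proved an index theorem for all of
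them by factoring $H$ in a Kre\u{\i}n space. Heat expansions with smooth
potentials are given in \cite{BER}. Hussein \cite{Hussein} determined
which non-self-adjoint Laplacians generate semigroups, and Gregorio and
Mugnolo \cite{GM} studied generation for operators of higher order.

The goal of this paper is to extend \eqref{fkw} to all even orders and all
vertex conditions, and to find how rough the coefficients may be. To $H$
we attach Fredholm operators $A_s$, $0<s<1$. On an edge where $H$ has order
$n$, the operator $A_s$ differentiates about $sn$ times, and it keeps those
vertex conditions of $H$ that make sense at that order. The formula is
\begin{equation}\label{main}
\Tr e^{-tH}=\cW(t)+\int_0^1\ind A_s\,ds+o(1),\qquad t\to0,
\end{equation}
where $\cW$ is the Weyl term. For a Laplacian the integral is
$\frac12\ind A$.

We prove \eqref{main} whenever the semigroup exists and the leading
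coefficients satisfy $\|a(\cdot+h)-a\|_{L^2}^2=o(h)$
(Theorem~\ref{T:main}). Here $o(h)$ cannot be replaced by $O(h)$
(Theorem~\ref{T:counter}). For real coefficients we also give an exact
criterion for \eqref{main} to hold in logarithmic mean
(Theorem~\ref{T:converse}).

Part of the background is classical. Regular boundary conditions and the
asymptotics of their characteristic determinants go back to Birkhoff
\cite{Birkhoff}. On an interval, regularity is known to follow from
self-adjointness \cite{Salaff} and from resolvent bounds \cite{Minkin},
and the sum of the orders of the conditions is known to enter the
eigenvalue asymptotics \cite{NN}. For smooth coefficients, Lesch and
Tolksdorf \cite{LT} identified the constant term with the exponent of the
power of $\lambda$ in the characteristic determinant. For smooth
coefficients and a single order, the numerical value of the constant could
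therefore be extracted by those methods. To our knowledge, the index
formula \eqref{main}, its extension to mixed orders and rough
coefficients, the threshold, and the converse are new.

Section~\ref{sec:interval} shows on an interval why \eqref{fkw} has to be
modified. Section~\ref{sec:graphs} introduces the operators and computes
the indexes. Section~\ref{sec:secular} studies the secular determinant,
and section~\ref{sec:index} derives the index theorem from it. The
converse results are in section~\ref{sec:rough}, and
section~\ref{sec:concl} collects some remarks.

\section{The interval}\label{sec:interval}

Let $H=d^4/dx^4$ on $(0,L)$, with $f=f''=0$ at both ends. The eigenvalues
are $(\pi k/L)^4$, $k\ge1$, so the constant term of the heat trace is
$-\frac12$. We have $H=T^*T$, where $T$ is the Dirichlet Laplacian, and
$\ind T=0$. Thus the obvious analogue of \eqref{fkw} is false.

Instead, take the closure of $\dom H$ in each Sobolev space $H^k(0,L)$,
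and let $d^k/dx^k$ act from it to $L^2$. For $k=1,2,3,4$ the numbers of
surviving boundary conditions are $2,2,4,4$, and the indexes are
\[
-1,\qquad 0,\qquad -1,\qquad 0 .
\]
Their mean is $-\frac12$. The same recipe for a Laplacian gives the mean
of $\ind A$ and $\ind H=0$, which accounts for the factor $\frac12$ in
\eqref{fkw}.

\section{Quantum graphs}\label{sec:graphs}

\subsection{Differential expressions}

Each edge $e$ is an interval $[0,L_e]$ and is assigned an even order
$n_e=2m_e\ge2$. We put $N=\sum_e n_e$, and omit $e$ when working on one
edge. The following assumptions are in force throughout:
\begin{quote}
$a_1,\dots,a_n$ are continuous complex functions on $[0,L]$ whose product
$a=a_1\cdots a_n$ has positive real part, and $b_{ki}\in L^2(0,L)$ for
$0\le i<k\le n$.
\end{quote}
Define quasi-derivatives and the expression $H$ by
\begin{equation}\label{quasi}
f^{[0]}=f,\qquad
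f^{[k]}=a_k\,(f^{[k-1]})'+\sum_{i<k}b_{ki}f^{[i]},\qquad
Hf=(-1)^mf^{[n]} .
\end{equation}
If $a_k=1$ and $b_{ki}=0$ for $k<n$, this is a general ordinary
differential expression with leading term $(-1)^ma\,d^n/dx^n$. Divergence
forms such as $(-1)^mw^{-1}(pf^{(m)})^{(m)}$ are also included.

Let $W^0=L^2$ and $W^k=\{f\in W^{k-1}:f^{[k-1]}\in H^1\}$. Existence and
uniqueness for linear differential systems show that
\begin{equation}\label{iso}
f\mapsto\bigl(f^{[0]}(0),\dots,f^{[k-1]}(0);\,f^{[k]}\bigr)
\end{equation}
is a bijection of $W^k$ onto $\C^k\oplus L^2$, and we use it to define the
norm of $W^k$. For $j<k$ the map $f\mapsto f^{[j]}$ is bounded from $W^k$
to $H^1$. Hence each inclusion $W^{k+1}\subset W^k$ is Hilbert--Schmidt,
and $W^n\subset L^2$ is of trace class.

Put $r=a^{-1/n}$ (all powers are principal) and
\[
d_j=a_1\cdots a_j\,r^j=e^{g_j},\qquad 0\le j\le n,
\]
with $g_j$ continuous and $g_0=g_n=0$. We measure the roughness of
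$g=(g_0,\dots,g_{n-1})$ by
\begin{equation}\label{J}
J_e(h)=\frac1{h^2}\iint_{x,y\in e,\ |x-y|\le h}|g(x)-g(y)|^2\,dx\,dy .
\end{equation}
One has $J_e(h)\to0$ as $h\to0$ if
$\int_0^{L-h}|a_k(x+h)-a_k(x)|^2dx=o(h)$ for every $k$. This is so when the
continuous functions $a_k$ are H\"older with exponent greater than
$\frac12$, or lie in $H^{1/2}$, or have bounded variation.

\subsection{Vertex conditions}

For $f\in\bigoplus_eW^{n_e}$, let $\partial f\in\C^{2N}$ be the vector of
the numbers $f_e^{[j]}(0)$ and $f_e^{[j]}(L_e)$, $0\le j<n_e$. We give
these two coordinates the \emph{weight}
\[
w=(j+\tfrac12)/n_e .
\]
Vertex conditions are independent linear equations
$\ell_i(\partial f)=0$, $1\le i\le p$. They need not be local. From now on
$H$ also denotes the operator in $L^2(\Gamma)$ whose domain they define.

The weight $w_i$ of $\ell_i$ is the largest weight of a coordinate that
occurs in it. Its \emph{leading part} $\ell_i^0$ is the sum of its terms of
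that weight. By Gaussian elimination we may and do assume that the
$\ell_i^0$ are linearly independent. Then, for every $s$, the $\ell_i$ with
$w_i<s$ span all linear combinations of the conditions that involve only
coordinates of weight less than $s$.

Let $\omega$ run over the roots of $\omega^n=(-1)^{m+1}$. They lie at
angular distance at least $\pi/n$ from the imaginary axis. There are $m$
of them in each open half-plane, and we label the right and left groups by
$+$ and $-$. The sum of the $+$ roots is $\sigma=1/\sin(\pi/n)$.

Define an injective map $\cP:\C^N\to\C^{2N}$ edge by edge. It sends
$c=(c_\omega)$ to the vector whose $j$th coordinates at $x=0$ and at $x=L$
are, respectively,
\[
d_j(0)\sum_{\Re\omega<0}c_\omega\omega^j
\qquad\text{and}\qquad
d_j(L)\sum_{\Re\omega>0}c_\omega\omega^j .
\]

\begin{definition}
The vertex conditions are \emph{regular} if $p=N$ and
$\det(\ell^0\cP)\ne0$, where $\ell^0=(\ell_1^0,\dots,\ell_N^0)$.
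\end{definition}

Theorem~\ref{T:gen} will show that these are exactly the conditions for
which the heat semigroup exists.

\subsection{Indexes of quantum graph operators}

For $0<s<1$ let $k_e(s)$ be the number of integers $j\ge0$ with
$j+\frac12<sn_e$.

\begin{definition}
The operator $A_s$ acts from the closure of $\dom H$ in
$\bigoplus_eW^{k_e(s)}$ to $L^2(\Gamma)$ by
$(A_sf)_e=f_e^{[k_e(s)]}$. The \emph{mean index} of $H$ is
\[
\gamma(H)=\int_0^1\ind A_s\,ds .
\]
\end{definition}

The next proposition rests on the counting argument of \cite{FKW}.

\begin{proposition}\label{P:index}
The domain of $H$ is dense in $L^2(\Gamma)$. Each $A_s$ is Fredholm, and
\begin{equation}\label{indAs}
\ind A_s=\sum_ek_e(s)-\#\{i:w_i<s\}.
\end{equation}
If $p=N$, then
\begin{equation}\label{weights}
\gamma(H)=\sum_{i=1}^N\bigl(w_i-\tfrac12\bigr).
\end{equation}
If moreover all edges have the same order $n$, then
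$\gamma(H)=\frac1n\sum_{k=1}^{n-1}\ind A_{k/n}$.
\end{proposition}

\begin{proof}
On one edge, let $W_0^k$ be the kernel of the map $W^k\to\C^{2k}$ that
takes the end values of $f^{[0]},\dots,f^{[k-1]}$. By \eqref{iso}, the
subspace $\mathcal Y=\{f\in W^k:f^{[k]}\in H_0^1\}$ is dense in $W^k$.

If the end-value map is onto for $k$, then it is onto on $\mathcal Y$.
Since $f^{[k]}$ can be any $H^1$ function, it is then onto for $k+1$. So it
is onto for all $k\le n$.

A dense subspace meets a closed subspace of finite codimension in a dense
subset of the latter. Hence $W_0^{k+1}=\mathcal Y\cap W_0^k$ is dense in
$W_0^k$, and so $W_0^n$ is dense in every $W_0^k$. The case $k=0$ gives the
first claim.

Suppose that $f\in\bigoplus W^{k_e(s)}$ satisfies the conditions with
$w_i<s$. By the normalization of the $\ell_i$, its end values of weight
less than $s$ agree with those of some $f_1\in\dom H$. Then $f-f_1$ is a
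limit of elements of $\bigoplus W_0^{n_e}\subset\dom H$. Conversely, these
conditions are preserved under limits. Thus $\dom A_s$ is defined by the
conditions with $w_i<s$, and has codimension $\#\{i:w_i<s\}$. By
\eqref{iso}, the map $f\mapsto f^{[k]}$ on $W^k$ has index $k$. Restriction
to a closed subspace lowers the index by the codimension, which proves
\eqref{indAs}.

Finally, $\int_0^1k_e(s)\,ds=n_e/2$. So for $p=N$ we get
$\gamma=N/2-\sum_i(1-w_i)$, which is \eqref{weights}. For a common order,
$k_e(s)=k$ on an interval of length $1/n$ if $0<k<n$, and the index
vanishes for $k=0$ and $k=n$.
\end{proof}

\section{The secular determinant}\label{sec:secular}

Fix $\vartheta_0$ with $\pi/2<\vartheta_0<\pi-\max_\Gamma|\arg a|$, and let
\[
\Sigma=\{\lambda:|\lambda|\ge\lambda_0,\ |\arg\lambda|\le\vartheta_0\},
\]
where $\lambda_0$ will be taken large. Constants do not depend on
$\lambda$, and $o(1)$ refers to $\lambda\to\infty$ uniformly in $\Sigma$.

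\subsection{Solutions on an edge}

Put $\rho=\lambda^{1/n}$ and $h=1/|\rho|$. By the choice of $\vartheta_0$
there is $\delta>0$ such that
\begin{equation}\label{gap}
\pm\Re(\rho\,r\omega)\ge2\delta/h\qquad\text{for the $\pm$ roots }\omega .
\end{equation}
Introduce the $n\times n$ matrices $M=(\omega^j)_{j,\omega}$,
$\Omega=\diag(\omega)$ and $D=\diag(d_j)$, where $0\le j<n$. Then
$\Pi=M\Omega M^{-1}$ is the shift $(\Pi z)_j=z_{j+1}$, with the convention
$z_n=(-1)^{m+1}z_0$. In the variables $z_j=\rho^{-j-1/2}f^{[j]}$, the
equation $(H+\lambda)f=u$ reads
\begin{equation}\label{zsys}
z'=(\rho\,r\,D\Pi D^{-1}+B)z
+(-1)^ma_n^{-1}\rho^{1/2}\lambda^{-1}u\,\mathbf e_{n-1}.
\end{equation}
Here $B=B_0+O(h\beta)$, with $B_0=-\diag(b_{j+1,j}/a_{j+1})$ and
$\beta=\sum|b_{ki}|\in L^2$.

Since $D$ need not be differentiable, we smooth it at the scale $h$. Take a
smooth even function $\chi\ge0$ supported in $[-1,1]$ with $\chi(0)>0$, and
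set
\[
\tilde g(x)=\frac{\int_0^L\chi((x-y)/h)\,g(y)\,dy}
{\int_0^L\chi((x-y)/h)\,dy},\qquad
\eta(x)=\frac1h\int_{y\in e,\ |y-x|\le h}|g(y)-g(x)|\,dy .
\]
The smoothing reproduces constants. Together with the continuity of $g$ and
the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{eta}
|g-\tilde g|+h|\tilde g'|\le C\eta,\qquad
\sup\eta=o(1),\qquad \int\eta^2\le2hJ_e(h).
\end{equation}
Let $\tilde D=\diag(e^{\tilde g_j})$ and $z=\tilde DMy$. Then \eqref{zsys}
becomes
\begin{equation}\label{ysys}
y'=(\rho\,r\,\Omega+R)y+F,\qquad |F|\le Ch^{-1/2}|\lambda|^{-1}|u|,
\end{equation}
where, with $Q=M^{-1}\tilde D^{-1}DM=1+O(\eta)$,
\[
R=\rho\,r\,(Q\Omega Q^{-1}-\Omega)-M^{-1}\diag(\tilde g_j')M
+M^{-1}\tilde D^{-1}B\tilde DM .
\]
In particular $|R|\le C(\eta/h+\beta)$. Put
$\varepsilon(x)=\int_0^Le^{-\delta|x-x'|/h}|R(x')|\,dx'$. By \eqref{eta} and
Young's inequality,
\begin{equation}\label{eps}
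\sup\varepsilon\le C(\sup\eta+h^{1/2})=o(1),\qquad
\int|R|\,\varepsilon\le Ch\|R\|_{L^2}^2\le C(J_e(h)+h).
\end{equation}

Two cancellations are essential. First,
$Q\Omega Q^{-1}-\Omega=[Q,\Omega]+O(\eta^2)$, and the commutator has zero
diagonal. Second, $(M^{-1})_{\omega j}=\omega^{-j}/n$, so for a diagonal
matrix $\Lambda$ every diagonal entry of $M^{-1}\Lambda M$ equals
$\frac1n\tr\Lambda$. In block notation it follows that
\begin{equation}\label{trR}
\tr R_{++}=\tfrac12\tr B_0-\tfrac12\sum_j\tilde g_j'+O(\eta^2/h+h\beta).
\end{equation}

Consider \eqref{ysys} on $[0,\xi]$, where $0<\xi\le L$, with the conditions
$y_-(0)=c_-$ and $y_+(\xi)=c_+$. For $R=0$ the solution is $y^0+\cG F$,
where
\[
y^0_\omega(x)=
\begin{cases}
c_\omega\exp\bigl(\rho\omega\int_0^xr\bigr),&\Re\omega<0,\\[2pt]
c_\omega\exp\bigl(-\rho\omega\int_x^\xi r\bigr),&\Re\omega>0.
\end{cases}
\]
By \eqref{gap}, the integral operator $\cG$ has a diagonal kernel bounded
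by $e^{-2\delta|x-x'|/h}$.

\begin{lemma}\label{L:dich}
For large $\lambda_0$ this boundary problem has exactly one solution, and
\[
|y|\le2\psi,\qquad |y-y^0-\cG F|\le2\varepsilon\psi,
\]
where
$\psi(x)=|c_-|e^{-\delta x/h}+|c_+|e^{-\delta(\xi-x)/h}
+\int_0^\xi e^{-\delta|x-x'|/h}|F(x')|\,dx'$.
\end{lemma}

\begin{proof}
The problem is equivalent to $y=y^0+\cG F+\cG Ry$. Let $\phi>0$ satisfy
$\phi(x')\le e^{\delta|x-x'|/h}\phi(x)$. Then $|y|\le\phi$ implies
$|\cG Ry|\le\varepsilon\phi$. Take $\lambda_0$ so large that
$\varepsilon\le\frac12$. The choice $\phi=1$ gives existence and
uniqueness. The choice $\phi=\psi$ gives the estimates, because
$|y^0+\cG F|\le\psi$.
\end{proof}

Let $Y$ be the $n\times m$ matrix solution of \eqref{ysys} with $F=0$,
$Y_+(0)=1$ and $Y_-(0)=0$. By the lemma with $c_-=0$, the matrix $Y_+(\xi)$
is invertible for every $\xi$, and $X=Y_-Y_+^{-1}$ satisfies
$|X|\le2\varepsilon$. Since
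$Y_+'=(\rho r\Omega_++R_{++}+R_{+-}X)Y_+$, Liouville's formula gives
\begin{equation}\label{detY}
\det Y_+(L)=\exp\Bigl(\sigma\rho\int_er+\kappa_e+\cE_e(\lambda)\Bigr),
\end{equation}
where
\[
\kappa_e=\tfrac12\int_e\tr B_0-\tfrac12\sum_j\bigl(g_j(L)-g_j(0)\bigr),
\qquad
\cE_e(\lambda)=\int_e\tr(R_{++}+R_{+-}X)-\kappa_e .
\]
The function $\cE_e$ is continuous in $\lambda$ and does not involve the
vertex conditions. From \eqref{eta}, \eqref{eps} and \eqref{trR} we obtain
\begin{equation}\label{upper}
|\cE_e(\lambda)|\le CJ_e(|\lambda|^{-1/n_e})+o(1).
\end{equation}

\subsection{Existence of the semigroup}

Let $T_\lambda$ act on $\C^{2N}$ by multiplying each coordinate of weight
$w$ by $\lambda^w$. Then $T_\lambda^{-1}\partial f$ lists the end values of
the vectors $z$, and
\begin{equation}\label{lead}
\lambda^{-w_i}\ell_iT_\lambda\to\ell_i^0 .
\end{equation}
For $c\in\C^N$, let $\Psi_\lambda c$ be the solution of $(H+\lambda)f=0$
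given on each edge by Lemma~\ref{L:dich}, with $\xi=L$ and $F=0$. Every
solution on the edges has this form. Since $f=\rho^{1/2}z_0$, the lemma
shows that
\begin{equation}\label{Psi}
\|\Psi_\lambda c\|_{L^2}\le C|c|,\qquad
T_\lambda^{-1}\partial\Psi_\lambda\to\cP .
\end{equation}

\begin{theorem}\label{T:gen}
The following conditions are equivalent:
\begin{enumerate}
\item[(i)] The vertex conditions are regular.
\item[(ii)] $-H$ generates a strongly continuous semigroup in
$L^2(\Gamma)$.
\item[(iii)] Along some ray from $0$ in the closed right half-plane,
$H+\lambda$ is invertible for large $|\lambda|$ and
$\|(H+\lambda)^{-1}\|=O(1/|\lambda|)$.
\end{enumerate}
If they hold, the estimate in (iii) is valid throughout $\Sigma$ and the
semigroup is analytic. They hold whenever $H$ is self-adjoint in some
equivalent inner product.
\end{theorem}

\begin{proof}
Assume (i). Given $u\in L^2(\Gamma)$, let $f_0$ be the solution of
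$(H+\lambda)f_0=u$ supplied by Lemma~\ref{L:dich} with $c=0$. We have
$\|\psi\|_{L^2}\le Ch\|F\|_{L^2}$ and $\sup\psi\le Ch^{1/2}\|F\|_{L^2}$, so
\[
\|f_0\|+|T_\lambda^{-1}\partial f_0|\le C\|u\|/|\lambda| .
\]
By \eqref{lead}, \eqref{Psi} and regularity, there is exactly one $c$ with
$f_0+\Psi_\lambda c\in\dom H$, and $|c|\le C\|u\|/|\lambda|$. Thus
$\|(H+\lambda)^{-1}\|\le C/|\lambda|$ on $\Sigma$. As $\vartheta_0>\pi/2$
and $\dom H$ is dense, $-H$ generates an analytic semigroup \cite{Pazy}.
This proves (ii).

Condition (ii) implies (iii) on the positive axis, by the Hille--Yosida
theorem. Self-adjointness implies (iii) on the imaginary axis.

Now assume (iii) on the ray $\arg\lambda=\vartheta$. The index of
$H+\lambda$ is $N-p$, so $p=N$. Suppose that $\ell^0\cP c^0=0$ for some
$c^0\ne0$. Consider the functions $f=\Psi_\lambda c+\Psi_{2\lambda}c'$. By
\eqref{Psi}, the map $(c,c')\mapsto T_\lambda^{-1}\partial f$ converges to
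\[
(c,c')\mapsto\cP c+T_2\cP c' .
\]
The limit is invertible. Indeed, at each end of an edge it is, up to
diagonal factors, a Vandermonde matrix with the $n$ distinct nodes
$\omega$ and $2^{1/n}\omega$, where $\omega$ runs over one group of roots.

The vertex conditions on $f$, scaled as in \eqref{lead}, thus converge to a
linear system of full rank that is solved by $(c^0,0)$. Hence there are
$(c_\lambda,c'_\lambda)\to(c^0,0)$ for which the corresponding $f_\lambda$
lies in $\dom H$. Since
$(H+\lambda)f_\lambda=-\lambda\Psi_{2\lambda}c'_\lambda$ has norm
$o(|\lambda|)$, condition (iii) gives $\|f_\lambda\|\to0$. Therefore
$\|\Psi_\lambda c^0\|\to0$.

Suppose that $c^0_-\ne0$ on some edge; the case $c^0_+\ne0$ is the same at
the other end. For the solution $\Psi_\lambda c^0$ we have
$z_0=\sum_\omega y_\omega$, and Lemma~\ref{L:dich} gives
\[
z_0(h\tau)\to\sum_{\Re\omega<0}c^0_\omega
\exp\bigl(e^{i\vartheta/n}r(0)\,\omega\tau\bigr)
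\]
uniformly for $0\le\tau\le1$. The limit is not identically zero. So
$\|\Psi_\lambda c^0\|^2\ge\int_0^1|z_0(h\tau)|^2d\tau$ stays away from
zero, a contradiction.
\end{proof}

\subsection{Asymptotics of the determinant}

Let $\Phi_\lambda$ map $\C^N$ to the solutions of $(H+\lambda)f=0$ on the
edges, by prescribing the values $f_e^{[j]}(0)$. The \emph{secular
determinant} is the entire function
$\Delta(\lambda)=\det(\ell\,\partial\Phi_\lambda)$, where
$\ell=(\ell_1,\dots,\ell_N)$.

\begin{proposition}\label{P:det}
Let the vertex conditions be regular. For $\lambda\in\Sigma$, the resolvent
is of trace class and
\begin{align}
\Tr(H+\lambda)^{-1}&=\Delta'(\lambda)/\Delta(\lambda),\label{trres}\\
\Delta(\lambda)&=C_0\,\lambda^{\gamma(H)}
\exp\Bigl(\sum_e\sigma_e\lambda^{1/n_e}\int_er+\cE(\lambda)\Bigr).
\label{detas}
\end{align}
Here $C_0\ne0$, the function $\cE$ is holomorphic, and
$\cE=\sum_e\cE_e+o(1)$.
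\end{proposition}

\begin{proof}
The identity \eqref{trres} is classical (compare \cite{LT}); we check it
for our coefficients. Let $K_\lambda u$ solve $(H+\lambda)f=u$ with all
$f_e^{[j]}(0)=0$. The operator $K_\lambda$ is of trace class, since it is
bounded into $\bigoplus W^{n_e}$. It has no nonzero eigenvalue, by
uniqueness for the Cauchy problem. So $\Tr K_\lambda=0$, by Lidskii's
theorem that the trace is the sum of the eigenvalues. Now
\[
(H+\lambda)^{-1}=K_\lambda
-\Phi_\lambda(\ell\partial\Phi_\lambda)^{-1}\ell\partial K_\lambda,
\qquad
\frac{d\Phi_\lambda}{d\lambda}=-K_\lambda\Phi_\lambda ,
\]
and taking traces gives \eqref{trres}.

Write $\Psi_\lambda=\Phi_\lambda Z_\lambda$, where $Z_\lambda c$ is the
vector of Cauchy data of $\Psi_\lambda c$ at the points $x=0$. On an edge,
the map $c\mapsto y(0)$ is block triangular with diagonal blocks
$Y_+(L)^{-1}$ and $1$. Also $\prod_j\rho^{j+1/2}=\lambda^{n/2}$. Hence
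\[
\det Z_\lambda=\lambda^{N/2}\prod_e
\frac{\det(\tilde D(0)M)}{\det Y_+(L)} .
\]
By \eqref{lead} and \eqref{Psi},
\[
\det(\ell\partial\Psi_\lambda)
=\lambda^{\sum w_i}\bigl(\det(\ell^0\cP)+o(1)\bigr).
\]
Divide the second identity by the first, and use \eqref{detY} and
\eqref{weights}. This gives \eqref{detas} with a continuous
$\cE=\sum\cE_e+o(1)$. Being a continuous logarithm of a holomorphic
function, $\cE$ is holomorphic.
\end{proof}

\section{Heat kernel and index}\label{sec:index}

The Weyl term is
\[
\cW(t)=\sum_e\frac{\Gamma(1+1/n_e)}{\pi}\;t^{-1/n_e}\int_ea^{-1/n_e}\,dx ,
\]
where $\Gamma(\cdot)$ is Euler's function.

\begin{theorem}\label{T:main}
Let $H$ be given by \eqref{quasi}, with any vertex conditions for which
$-H$ generates a strongly continuous semigroup. Then $e^{-tH}$ is of trace
class for $t>0$, and the following statements hold.
\begin{enumerate}
\item[(i)] If $J_e(h)\to0$ as $h\to0$ on every edge, then
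\[
\Tr e^{-tH}=\cW(t)+\int_0^1\ind A_s\,ds+o(1),\qquad t\to0 .
\]
\item[(ii)] Let $H_1$ be another such realization of the same expression.
With no assumption on the $J_e$,
\[
\lim_{t\to0}\bigl(\Tr e^{-tH}-\Tr e^{-tH_1}\bigr)=\gamma(H)-\gamma(H_1).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{T:gen} the conditions are regular, and
\[
e^{-tH}=\frac1{2\pi i}\int_\cC e^{t\lambda}(H+\lambda)^{-1}d\lambda ,
\]
where $\cC$ is the boundary of $\Sigma$, oriented upward. The identity
\[
(H+\lambda)^{-1}=(H+\lambda_0)^{-1}
\bigl[1+(\lambda_0-\lambda)(H+\lambda)^{-1}\bigr]
\]
shows that the trace norm of the resolvent is bounded on $\Sigma$. So the
integral converges in trace norm.

Insert \eqref{trres} and \eqref{detas}, and use Hankel's formula
$\frac1{2\pi i}\int_\cC e^{t\lambda}\lambda^{-\nu}d\lambda
=t^{\nu-1}/\Gamma(\nu)$. Since
$\sigma/(n\Gamma(1-1/n))=\Gamma(1+1/n)/\pi$, the explicit terms contribute
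$\cW(t)+\gamma(H)$. We always have $J_e(h)\le C/h$, so
$\cE=O(|\lambda|^{1/2})$ by \eqref{upper}. Integration by parts now gives
\begin{equation}\label{rem}
\Rem(t):=\Tr e^{-tH}-\cW(t)-\gamma(H)
=-\frac t{2\pi i}\int_\cC e^{t\lambda}\cE(\lambda)\,d\lambda .
\end{equation}
For $t<1/\lambda_0$, move the circular arc of $\cC$ to radius $1/t$ and put
$\mu=t\lambda$. Then
\begin{equation}\label{rem2}
\Rem(t)=-\frac1{2\pi i}\int_{\cC_1}e^\mu\,\cE(\mu/t)\,d\mu ,
\end{equation}
where $\cC_1$ is the same contour with arc of radius $1$.

Under the hypothesis of (i), $\cE=o(1)$ by \eqref{upper}, and hence
$\Rem(t)\to0$. In (ii), both functions $\cE$ are equal to
$\sum\cE_e+o(1)$, so the difference of the remainders tends to zero.
\end{proof}

\subsection{The Euler characteristic}

For operators of order two,
\[
\gamma(H)=\tfrac12\ind A_{1/2}=\tfrac12(E-p_0),
\]
where $p_0$ is the number of independent conditions that involve no
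derivatives. For a scale-invariant Laplacian, $A_{1/2}$ is the operator $A$
of \eqref{fkw}. If the derivative-free conditions are exactly continuity at
the vertices, then $p_0=2E-V$ and $\gamma=\frac12(V-E)$. Thus Roth's
constant persists under the hypotheses of Theorem~\ref{T:main}(i), whatever
the lower-order terms and the remaining conditions may be.

\medskip
\emph{Example 1.} Let $H=d^4/dx^4$ on a network of beams with pinned
joints. At each vertex $f$ is continuous, $f''=0$ on every edge, and the
outgoing third derivatives sum to zero. This operator is self-adjoint.
There are $2E-V$, $2E$ and $V$ conditions of orders $0$, $2$ and $3$,
respectively. The indexes of $A_{1/4}$, $A_{1/2}$, $A_{3/4}$ are $V-E$,
$V$, $V-E$, and the constant term is $\frac14(3V-2E)$.

\medskip
\emph{Example 2.} Join a string $f$ (order $2$) to a beam $u$ (order $4$)
by the self-adjoint conditions $f=u$, $u''=0$, $u'''=f'$, with outgoing
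derivatives. The weights are $\frac14$, $\frac58$, $\frac78$. By
\eqref{weights}, the joint contributes $\frac14$ to the constant term.

\section{Rough coefficients}\label{sec:rough}

In this section the coefficients are \emph{real}: $a_k>0$, and the $b_{ki}$
are real-valued. The vertex conditions are regular but may be complex.

The main step is to reverse \eqref{upper}. In order two, this is closely
related to the comparison between entropy and mean-square oscillation of
Bessonov and Denisov \cite{BD}. For general order we use the positivity of
the system satisfied by the minors, a device familiar from the theory of
totally positive differential systems \cite{Schwarz}.

\begin{proposition}\label{P:lower}
There is $c>0$ such that
$\Re\cE_e(\lambda)\ge cJ_e(\lambda^{-1/n_e})-o(1)$ as $\lambda\to+\infty$.
\end{proposition}

\begin{proof}
Now $\rho=1/h$, the functions $g_j$ are real, and the system \eqref{zsys}
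with $u=0$ is real. Let $M_\pm$ consist of the columns of $M$ that belong
to the $\pm$ roots. The $+$ roots are closed under conjugation, so there is
an invertible matrix $U$ for which $M_+U$ is real. The matrix solution
\begin{equation}\label{realsol}
\tilde DMYU=\tilde D\,(M_+U+M_-XU)\,U^{-1}Y_+U
\end{equation}
of \eqref{zsys} is real at $x=0$, and hence everywhere. Let $\pi_I(x)$ be
its $m\times m$ minors, and let $v_I$ be those of $M_+U$. They are indexed
by the $m$-element sets of rows $I\subset\{0,\dots,n-1\}$.

\emph{The equations for the minors.} Read the row indexes modulo $n$. Draw
an arc $\alpha:I\to I'$ with label $j$ if $j\in I$, $j+1\notin I$, and $I'$
is obtained from $I$ by replacing $j$ with $j+1$. Differentiating a minor
row by row gives
\begin{equation}\label{minors}
\pi_I'=\rho\,r\sum_{\alpha:I\to I'}e^{g_j-g_{j+1}}\pi_{I'}
+\pi_I\sum_{i\in I}(B_0)_{ii}+O\bigl(h\beta\max_{I'}|\pi_{I'}|\bigr).
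\end{equation}
The arcs with $j=n-1$ also carry a plus sign, because the sign
$(-1)^{m+1}$ in $\Pi$ cancels the sign $(-1)^{m-1}$ produced by reordering
the rows.

The same calculation identifies the adjacency matrix of this directed graph
with the action of $\Pi$, as a derivation, on the $m$th exterior power. Its
eigenvalues are therefore the sums of $m$ distinct roots $\omega$. The one
with the largest real part is $\sigma$, and $v$ is a corresponding
eigenvector.

The directed graph is strongly connected. Indeed, any set can be moved to
a block of consecutive indexes, a block can be rotated, and any set can be
reached from a block. By the Perron--Frobenius theorem, $\sigma$ is a simple
eigenvalue with positive right and left eigenvectors. Changing the sign of
a column of $U$ if necessary, we have $v>0$. Normalize the left eigenvector
$v^*>0$ by $\sum v_I^*v_I=1$, and put
\[
\mu_I=v_I^*v_I,\qquad \varphi_\alpha=v_I^*v_{I'}\quad(\alpha:I\to I').
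\]
The sum of $\varphi_\alpha$ over the arcs leaving $I$ is $\sigma\mu_I$, and
so is the sum over the arcs entering $I$. Rotation of the indexes is an
automorphism of the directed graph, so it fixes $v$ and $v^*$. Hence, for
every $j$,
\begin{equation}\label{balance}
\sum_{I\ni j}\mu_I=\frac12,\qquad
\sum_{\alpha\text{ with label }j}\varphi_\alpha=\frac\sigma n .
\end{equation}

\emph{A convexity identity.} By \eqref{realsol} and $|X|\le2\varepsilon$,
\[
\pi_I=\det Y_+\,\exp\Bigl(\sum_{i\in I}g_i\Bigr)\,(v_I+o(1))
\]
uniformly in $x$. For large $\lambda$ the real functions $\pi_I$ thus never
vanish. They are positive at $x=0$, and so everywhere. We may define
\begin{equation}\label{theta}
\theta_I=\log\frac{\pi_I}{v_I}
=\log|\det Y_+|+\sum_{i\in I}g_i+o(1).
\end{equation}
For an arc $\alpha:I\to I'$ with label $j$, put
\begin{equation}\label{q}
q_\alpha=\theta_{I'}-\theta_I+g_j-g_{j+1}.
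\end{equation}
By \eqref{theta}, $q_\alpha=o(1)$ uniformly in $x$. Equation \eqref{minors}
becomes
\begin{equation}\label{thetaeq}
\theta_I'=\rho\,r\sum_{\alpha:I\to I'}\frac{v_{I'}}{v_I}\,e^{q_\alpha}
+\sum_{i\in I}(B_0)_{ii}+O(h\beta).
\end{equation}

We have $\sum_\alpha\varphi_\alpha q_\alpha=0$. The $\theta$ terms cancel
because the entering and leaving sums agree, and the $g$ terms cancel by
\eqref{balance}. Multiply \eqref{thetaeq} by $\mu_I$ and sum over $I$:
\[
\sum_I\mu_I\theta_I'=\sigma\rho\,r
+\rho\,r\sum_\alpha\varphi_\alpha(e^{q_\alpha}-1-q_\alpha)
+\tfrac12\tr B_0+O(h\beta).
\]
Integrate over the edge. Evaluating the left side by \eqref{theta},
\eqref{balance} and \eqref{detY}, we obtain
\begin{equation}\label{entropy}
\Re\cE_e(\lambda)
=\rho\int_er\sum_\alpha\varphi_\alpha(e^{q_\alpha}-1-q_\alpha)\,dx+o(1)
\ \ge\ \frac{c_1}{h}\,\|q\|_{L^2}^2-o(1),
\end{equation}
where $q=(q_\alpha)$ and $c_1>0$.

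\emph{Recovering the oscillation.} Since $\sum_{I\to I'}v_{I'}/v_I=\sigma$
for every $I$, equation \eqref{thetaeq} gives
$|(\theta_{I'}-\theta_I)'|\le C(|q|/h+\beta)$. Every label occurs on some
arc, and $g_0=0$. So \eqref{q} implies, for $x<y$,
\[
|g(x)-g(y)|\le C\Bigl(|q(x)|+|q(y)|+\int_x^y(|q|/h+\beta)\Bigr).
\]
Square this inequality and integrate over $|x-y|\le h$, applying
Cauchy--Schwarz to the last term. The result is
\[
J_e(h)\le C\bigl(h^{-1}\|q\|_{L^2}^2+h\|\beta\|_{L^2}^2\bigr),
\]
which together with \eqref{entropy} proves the proposition.
\end{proof}

\begin{theorem}\label{T:converse}
For real coefficients and regular vertex conditions, the following are
equivalent:
\begin{enumerate}
\item[(i)] $\displaystyle\lim_{\tau\to0}\frac1{\log(1/\tau)}
\int_\tau^1\bigl(\Tr e^{-tH}-\cW(t)\bigr)\frac{dt}t=\gamma(H)$.
\item[(ii)] $J_e(h)=o(\log(1/h))$ as $h\to0$, on every edge.
\end{enumerate}
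In particular, (ii) is necessary for \eqref{main}.
\end{theorem}

\begin{proof}
For $\tau>0$ define
\begin{equation}\label{S}
S(\tau)=\frac1{2\pi i}\int_\cC e^{\tau\lambda}\cE(\lambda)
\frac{d\lambda}\lambda .
\end{equation}
By \eqref{rem}, $\tau S'(\tau)=-\Rem(\tau)$. So (i) says that
$S(\tau)=o(\log(1/\tau))$. As in \eqref{rem2}, for small $\tau$,
\begin{equation}\label{S2}
S(\tau)=\frac1{2\pi i}\int_{\cC_1}e^\mu\cE(\mu/\tau)\frac{d\mu}\mu .
\end{equation}
If (ii) holds, then $\cE(\lambda)=o(\log|\lambda|)$ in $\Sigma$ by
\eqref{upper}, and (i) follows from \eqref{S2}.

For the converse, take the Laplace transform of \eqref{S} at a real
$\lambda>\lambda_0$. Since $\cE(\mu)=O(|\mu|^{1/2})$, we may exchange the
integrals and close the contour in $\Sigma$. This gives
\begin{equation}\label{laplace}
\cE(\lambda)=\int_0^\infty e^{-u}S(u/\lambda)\,du .
\end{equation}
Also $|S(\tau)|\le Ce^{\lambda_0\tau}$ for $\tau\ge1$. Hence (i) implies
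$\cE(\lambda)=o(\log\lambda)$ on the positive axis. By Propositions
\ref{P:det} and \ref{P:lower},
\[
\Re\cE(\lambda)\ge c\sum_eJ_e(\lambda^{-1/n_e})-o(1),
\]
which yields (ii).
\end{proof}

\begin{theorem}\label{T:counter}
Let $\Gamma$ and the even orders $n_e$ be arbitrary, and let
\[
G(x)=\sum_{k\ge1}\nu_k^{-1/2}\cos\nu_kx,\qquad \nu_k=2^{k^2}.
\]
Take $Hf=(-1)^me^{G}f^{(n)}$ on one edge and $Hf=(-1)^{m_e}f^{(n_e)}$ on
the others. The coefficient $e^G$ is H\"older continuous with exponent
$\frac12$. For every choice of regular vertex conditions,
$\Tr e^{-tH}-\cW(t)$ is bounded but has no limit as $t\to0$.
\end{theorem}

\begin{proof}
H\"older continuity follows from
\[
|G(x)-G(y)|\le\sum_k\min\bigl(\nu_k^{1/2}|x-y|,\,2\nu_k^{-1/2}\bigr)
\le C|x-y|^{1/2}.
\]
So all the $J_e$ are bounded, and $\cE$ is bounded on $\Sigma$. By
\eqref{rem2} and \eqref{S2}, $\Rem$ and $S$ are bounded near $0$.

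Suppose that $\Rem(t)$ has a limit. The limit is $0$, because $S$ is bounded
and $\tau S'=-\Rem$. Hence $S(\tau/K)-S(\tau)\to0$ as $\tau\to0$ for every
fixed $K>1$. Dominated convergence in \eqref{laplace} gives
\begin{equation}\label{slow}
\cE(K\lambda)-\cE(\lambda)\to0,\qquad\lambda\to+\infty .
\end{equation}

On the distinguished edge $g_j=-jG/n$ for $j<n$. So $J_e(h)$ is a constant
multiple of $\|G\|_h^2$, where $\|\cdot\|_h$ is the seminorm obtained by
taking the square root of \eqref{J}. On the other edges $J_e=0$. Directly
from \eqref{J},
\[
\|\nu^{-1/2}\cos\nu x\|_h^2\le C\min\Bigl(\nu h,\frac1{\nu h}\Bigr),
\]
and
\[
\lim_{\nu\to\infty}\|\nu^{-1/2}\cos\nu x\|_{1/\nu}^2
=L\int_{-1}^1(1-\cos u)\,du>0 .
\]
Fix $0<\tau\le1$ and take $h=\tau/\nu_k$. Since
$\nu_{k+1}/\nu_k\to\infty$, the seminorms of all terms of $G$ other than
the $k$th have a sum that tends to zero. Proposition~\ref{P:lower} and
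\eqref{upper} therefore give
\[
\liminf_{k\to\infty}\Re\cE(\nu_k^n)\ge c_2>0,\qquad
\limsup_{k\to\infty}|\cE(\tau^{-n}\nu_k^n)|\le C\tau,
\]
with $c_2$ and $C$ independent of $\tau$. For small $\tau$ this contradicts
\eqref{slow} with $K=\tau^{-n}$.
\end{proof}

\section{Conclusions and additional remarks}\label{sec:concl}

The index interpretation of the constant term does not depend on scale
invariance, on self-adjointness, or on a factorization of $H$. It holds in
every even order, for all vertex conditions that admit a heat semigroup,
once half the index is replaced by the mean index. What limits it is the
regularity of the leading coefficients, and on the H\"older scale the
threshold is exactly $\frac12$. We close with some remarks.

\begin{itemize}
\item The constant can be computed either by averaging the indexes
\eqref{indAs} or by adding the contributions $w_i-\frac12$ of the
individual conditions. The second way shows that it depends on neither the
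lengths, nor the coefficients, nor the lower-order (Robin) terms of the
normalized conditions. For local conditions it is a sum over the vertices.

\item Condition (ii) of Theorem~\ref{T:converse} implies that $g\in H^s$
for all $s<\frac12$, as one sees by splitting the Sobolev seminorm into
dyadic ranges of $|x-y|$. So, for real coefficients, the validity of the
index formula itself forces almost half a derivative on $g$.

\item Our criterion is exact for the logarithmic mean only. For the
ordinary limit in \eqref{main} with real coefficients, we have shown that
$J_e=o(1)$ is sufficient, that $J_e=O(1)$ is not, and that
$J_e=o(\log(1/h))$ is necessary. We have not characterized the individual
coefficients in this gap for which the limit exists.

\item Theorem~\ref{T:main}(ii) shows that the failure in
Theorem~\ref{T:counter} comes from the interior of an edge. The
oscillating part of the trace is the same for all regular vertex
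conditions, and it cancels in every difference.
\end{itemize}

\end{document}
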